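\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\us}{\underline{s}}
\newcommand{\ub}{\underline{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}

\title{A short proof of finite sample bootstrap validity\\ for high-dimensional CUSUM statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu and Chen bounded the Kolmogorov distance between the $\ell^\infty$ cumulative sum (CUSUM) statistic and its Gaussian multiplier bootstrap, for data with arbitrary cross-sectional dependence and with sub-exponential or polynomial tails. We give a short, self-contained proof of their theorem with the same rates. One truncation handles both tail conditions, and one interpolation compares the statistic directly with its bootstrap version. The tools are Gaussian integration by parts, Taylor's formula in one variable, and the inequality $e^u\le 1+u+u^2$ for $|u|\le1$. No central limit theorem, Gaussian comparison theorem, anti-concentration theorem or empirical process inequality is assumed. The size and power guarantees of the bootstrap test follow as corollaries.
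\end{abstract}

\section{Introduction}\label{sec:intro}

This paper revisits the theorem that underlies the high-dimensional change point test of \citet{YC}. The observations $X_1^n=(X_1,\dots,X_n)$ follow the mean-shift model
\begin{equation}\label{eq:model}
X_i=\mu+\delta_n\,1(i>m)+\xi_i\in\R^p,\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are i.i.d.\ and centered. The coordinates of $\xi_i$ may depend on one another in any way, and $p$ may be far larger than $n$. One tests $H_0:\delta_n=0$ against the alternative $H_1$ that $\delta_n\ne0$ and $1\le m<n$. The test is built from the CUSUM statistics
\begin{equation}\label{eq:cusum}
Z_n(s)=\sum_{i=1}^n a_{is}X_i,\qquad
a_{is}=\begin{cases}\sqrt{(n-s)/(ns)},& i\le s,\\[2pt] -\sqrt{s/\{n(n-s)\}},& i>s,\end{cases}
\end{equation}
through the maximum
\[
T_n=\max_{\us\le s\le n-\us}|Z_n(s)|_\infty ,
\]
where $1\le\us\le n/2$ is a boundary removal parameter.

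The main theorem of Yu and Chen (their Theorem 3.1) states that, under $H_0$, a Gaussian multiplier bootstrap reproduces the law of $T_n$ up to an error of order $\{\log^7(np)/\us\}^{1/6}$, with a second term under polynomial tails. Their proof calls on a high-dimensional central limit theorem, a comparison theorem for Gaussian maxima, and Talagrand-type inequalities for unbounded variables. Each of these is applied separately under the two tail conditions.

\subsection{Our contributions}

We prove the whole theorem without those results. The proof rests on three observations.

First, both $T_n$ and its bootstrap version are unchanged when a constant vector is added to all observations. The data can therefore be truncated and recentered with no bias to estimate, and one formula for the truncation level serves both tail conditions.

Second, no intermediate Gaussian approximation is needed. Proposition~\ref{prop:comp} compares a sum of bounded independent vectors with an arbitrary centered Gaussian vector, and we take that vector to be the bootstrap vector itself. Its proof expands each summand about the full sum. This produces the empirical second moment matrix, which has to be controlled for the bootstrap in any case.

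Third, with logistic smoothing every error term is a multiple of the mean of one nonnegative function. A single integration by parts bounds that mean, and it replaces all uses of Gaussian anti-concentration.

We do not reprove the results of Yu and Chen on estimating change point locations, which use different arguments.

\subsection{Literature review}

Stacking the CUSUM statistics into one sum of independent vectors is the idea of \citet{YC}. Gaussian approximation of maxima by Slepian interpolation, leave-one-out expansions and stable derivative bounds is due to \citet{CCK13,CCK17}. It builds on the smooth maximum of \citet{Cha} and on the interpolations of spin glass theory \citep{Tal}. The rate $n^{-1/6}$ in \citet{CCK17} comes from a recursive inequality and the anti-concentration inequality of \citet{Naz}. The device of drawing anti-concentration from the Gaussian part of the interpolation, which avoids recursion, is taken from \citet{CCKK22}; see also \citet{IK}.

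Faster rates under unrestricted covariance are now known. Up to logarithms, they are $n^{-1/4}$ \citep{CCKK22}, $n^{-1/3}$ \citep{GZ} and, for light tails, $n^{-1/2}$ \citep{LM,CCKK26}. The logistic function used below appears in \citet{GZ} and \citet{CCKK26}. The closest earlier argument is the self-contained logistic--Slepian comparison in the latter paper, discussed in Remark~\ref{rmk:compare}.

Lemma~\ref{lem:logistic}(iii) is a smooth form of Nazarov's inequality. Its proof adapts the familiar integration by parts for Gibbs weights \citep{Tal}. Boundary estimates in terms of the expected Gaussian maximum also appear in \citet{CCKK26}, and we claim no priority for the lemma.

\subsection{Organization}

Section~\ref{sec:method} recalls the bootstrap test and Section~\ref{sec:results} states the results. Appendix~\ref{sec:discussion} compares the proof with earlier ones. Appendices~\ref{sec:proofs} and~\ref{sec:aux} contain all the proofs.

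\subsection{Notation}

We write $|\cdot|_\infty$ for the largest absolute entry of a vector or matrix, $\langle A,B\rangle=\sum_{k,l}A_{kl}B_{kl}$, and $\one=(1,\dots,1)^\top$. For real random variables,
\[
\rho(U,V)=\sup_t|\Prob(U\le t)-\Prob(V\le t)|,\qquad
\|U\|_{\psi_1}=\inf\{a>0:\E e^{|U|/a}\le2\}.
\]
As in \citet{YC}, $n\ge4$ and $p\ge3$. We put $L=\log(np)$. The value of $C$ may change from line to line.

We use two textbook facts about a centered Gaussian vector $G\in\R^d$ with a possibly singular covariance $\Gamma$. If $g$ is smooth and $g$ and $\nabla g$ are bounded, then $\E[G_kg(G)]=\sum_l\Gamma_{kl}\E[\partial_lg(G)]$. If $\Gamma_{kk}=1$ for all $k$, then $\E|G|_\infty\le\sqrt{2\log(2d)}$.

\section{Methodology}\label{sec:method}

For a split point $s$, let $\bar X_{i,s}$ be the average of the observations in whichever of the blocks $\{1,\dots,s\}$ and $\{s+1,\dots,n\}$ contains $i$. With i.i.d.\ $N(0,1)$ multipliers $e_1,\dots,e_n$ independent of the data, the bootstrap statistics of \citet{YC} are
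\begin{equation}\label{eq:boot}
Z_n^*(s)=\sum_{i=1}^n e_i\,a_{is}(X_i-\bar X_{i,s}),\qquad
T_n^*=\max_{\us\le s\le n-\us}|Z_n^*(s)|_\infty .
\end{equation}
Let $\hat q(\alpha)=\inf\{t:\Prob(T_n^*\le t\mid X_1^n)\ge\alpha\}$. The test of level $\alpha$ rejects $H_0$ when $T_n>\hat q(1-\alpha)$.

Besides being constant on each block, the weights satisfy, for $\us\le s\le n-\us$,
\begin{equation}\label{eq:weights}
\sum_i a_{is}=0,\qquad \sum_i a_{is}^2=1,\qquad |a_{is}|\le\us^{-1/2}.
\end{equation}

\section{Theoretical results}\label{sec:results}

\subsection{Size and power of the bootstrap CUSUM test}

Let $\ub,\bar b,q>0$. The conditions are those of \citet{YC}. They remain true when $\bar b$ is increased, so we take $\bar b\ge1$.
\begin{itemize}
\item[(A)] $\Var(\xi_{1j})\ge\ub$ for every $j$.
\item[(B)] $\E|\xi_{1j}|^3\le\bar b$ and $\E\xi_{1j}^4\le\bar b^2$ for every $j$.
\item[(C)] $\|\xi_{1j}\|_{\psi_1}\le\bar b$ for every $j$.
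\item[(D)] $\E|\xi_1|_\infty^q\le\bar b^q$.
\end{itemize}
Set
\[
\rho^*(T_n,T_n^*)=\sup_t\big|\Prob(T_n\le t)-\Prob(T_n^*\le t\mid X_1^n)\big|
\]
and
\[
\varpi_{1,n}=\Big(\frac{L^7}{\us}\Big)^{1/6},\qquad
\varpi_{2,n}=\Big(\frac{n^{2/q}L^3}{\gamma^{2/q}\,\us}\Big)^{1/3}.
\]

\begin{thm}[Main result: Theorem 3.1 of Yu and Chen]\label{thm:main}
Assume $H_0$, (A) and (B). Let $K>0$ and $\gamma\in(0,e^{-1})$ satisfy $\log(1/\gamma)\le KL$. There is a constant $C$, depending only on $\ub,\bar b,K$, with the following properties.

(i) Under (C), $\Prob\{\rho^*(T_n,T_n^*)\le C\varpi_{1,n}\}\ge1-\gamma$.

(ii) Under (D), $\Prob\{\rho^*(T_n,T_n^*)\le C(\varpi_{1,n}+\varpi_{2,n})\}\ge1-\gamma$.
\end{thm}

\begin{rmk}[Comments on the moment conditions]
The proof does not use the fourth moment bound in (B), and the constant in (ii) does not depend on $q$. Every $q>0$ is covered, whereas the covariance lemma in the original proof is stated for $q\ge4$.
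\end{rmk}

The next statement contains the size bounds of Corollary 3.2 and the power bounds of Theorem 3.3 in \citet{YC}. We keep their convention $|\delta_n|_\infty\le1$.

\begin{cor}[Size and power]\label{cor:test}
Assume (A), (B), and either (C) or (D), and let $K,\gamma$ be as above. Put $\varpi=\varpi_{1,n}$ under (C) and $\varpi=\varpi_{1,n}+\varpi_{2,n}$ under (D). There are constants $C,C_1$, depending only on $\ub,\bar b,K$, such that the following holds for every $\alpha\in(0,1)$.

(i) Under $H_0$, $|\Prob\{T_n\le\hat q(\alpha)\}-\alpha|\le C\varpi+\gamma$.

(ii) Under $H_1$, if $\us\le m\le n-\us$ and
\[
C_1\sqrt{\frac{n\log(np/\alpha)}{m(n-m)}}\le|\delta_n|_\infty\le1,
\]
then $\Prob\{T_n>\hat q(1-\alpha)\}\ge1-\gamma-C\varpi$.
\end{cor}

\subsection{A comparison inequality}

Theorem~\ref{thm:main} follows from one application of the next bound.

\begin{prop}[A bounded sum and an arbitrary Gaussian vector]\label{prop:comp}
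Let $Y_1,\dots,Y_n$ be independent centered random vectors in $[-1,1]^d$, and let $W=\sum_iY_i$. Let $G\sim N(0,\Gamma)$ with $\min_k\Gamma_{kk}\ge\sigma^2$ for some $\sigma>0$. Put
\[
\kappa=\max_k\sum_i\E|Y_{ik}|^3,\qquad \Delta=|\Gamma-\Cov(W)|_\infty .
\]
There is a universal constant $C$ such that, for every $\lambda\ge\log(2d)$,
\[
\rho\Big(\max_kW_k,\ \max_kG_k\Big)\le \frac{C\sqrt\lambda}{\sigma}\,(\lambda+\kappa+\Delta)+2e^{-\lambda}.
\]
\end{prop}

\appendix

\section{Further discussions}\label{sec:discussion}

\begin{rmk}[Comparison with the proof of Yu and Chen]
The original proof passes from $T_n$ to a Gaussian maximum by \citet[Proposition 2.1]{CCK17}, and then to $T_n^*$ by a Gaussian comparison inequality. It expands the bootstrap covariance into five remainders, which it controls with Talagrand-type inequalities. Here Proposition~\ref{prop:comp} does the work of both comparisons. The covariance is handled by Lemma~\ref{lem:exp} and the Cauchy--Schwarz inequality, and the tail conditions enter only through a union bound.
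\end{rmk}

\begin{rmk}[Comparison with the logistic--Slepian argument]\label{rmk:compare}
The shortest earlier route known to us would insert the logistic--Slepian estimate of \citet{CCKK26} into the proof of Yu and Chen. As described in Section 1 of that paper, the estimate concerns matching covariances. It exchanges each summand with an independent copy and uses a trapezoidal identity to reach a fourth-order remainder. A Bennett inequality then controls the large increments. That route would still need a step from the matching Gaussian law to the bootstrap law, and covariance bounds for unbounded data.

Our proof shares its smoothing function and interpolation with that argument. It needs no independent copies, trapezoidal identity, fourth derivatives, estimate of large increments, or second comparison. In exchange it gives the exponent $1/6$ asserted in Theorem~\ref{thm:main}, rather than the exponent $1/4$ that a fourth-order expansion can reach.
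\end{rmk}

\section{Proof of main results in Section~\ref{sec:results}}\label{sec:proofs}

We begin with two elementary lemmas, which are proved in Appendix~\ref{sec:aux}.

\begin{lem}[Exponential moment of a maximum]\label{lem:exp}
Let $U_1,\dots,U_n$ be independent random vectors in $[-1,1]^N$ with $\sum_i\E U_{i\nu}^2\le v$ for every $\nu\le N$. Then
\[
\E\exp\Big|\sum_i(U_i-\E U_i)\Big|_\infty\le2Ne^v .
\]
\end{lem}

For $Y_i$ as in Proposition~\ref{prop:comp}, we have $Y_{ik}^2Y_{il}^2\le(|Y_{ik}|^3+|Y_{il}|^3)/2$. Taking $U_i=Y_iY_i^\top$ in the lemma therefore gives
\begin{equation}\label{eq:Q}
\E e^Q\le2d^2e^{\kappa},\qquad\text{where } Q=\Big|\sum_iY_iY_i^\top-\Cov(W)\Big|_\infty .
\end{equation}

For $x\in\R^d$, define
\[
f(x)=\frac1{1+\sum_ke^{x_k}},\qquad h_k(x)=-\partial_kf(x)=e^{x_k}f(x)^2,\qquad h(x)=\sum_kh_k(x).
\]

\begin{lem}[The logistic function]\label{lem:logistic}
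Let $x\in\R^d$.

(i) $\sum_{k,l}|\partial_k\partial_lf(x)|\le3h(x)$.

(ii) If $|v|_\infty\le1$, then $h_k(x+v)\le e^3h_k(x)$, and for $0\le r\le1$,
\[
\Big|\frac{d^3}{dr^3}f(x+rv)\Big|\le13e^3\sum_kh_k(x)|v_k|^3 .
\]

(iii) If $G$ is a centered Gaussian vector whose coordinates have standard deviations at least $\sigma>0$, then $\E h(x+G)\le\sqrt{2\log(2d)}/\sigma$.
\end{lem}

\subsection{Proof of Proposition~\ref{prop:comp}}

In this proof $C$ is universal. Take $G$ independent of $Y_1,\dots,Y_n$, and write
\[
H_W(t)=\E f(W-t\one),\qquad H_G(t)=\E f(G-t\one).
\]

\medskip\noindent\underline{Step 1: interpolation.}
Fix $t$. For $0\le\theta\le\pi/2$, let $V=W\sin\theta+G\cos\theta-t\one$. Differentiation and integration by parts in $G$ give
\begin{equation}\label{eq:deriv}
\frac{d}{d\theta}\E f(V)=\cos\theta\,\Big\{\sum_i\E[Y_i\cdot\nabla f(V)]-\sin\theta\,\E\langle\Gamma,\nabla^2f(V)\rangle\Big\}.
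\end{equation}
Put $u=\sin\theta$, $V^{(i)}=V-uY_i$ and $g_i(r)=f(V^{(i)}+rY_i)$. Taylor's formula for $g_i'$ at $u$ and Lemma~\ref{lem:logistic}(ii) give
\[
|g_i'(u)-ug_i''(u)-g_i'(0)|\le C\sum_kh_k(V^{(i)})|Y_{ik}|^3 .
\]
Here $g_i'(u)=Y_i\cdot\nabla f(V)$ and $g_i''(u)=\langle Y_iY_i^\top,\nabla^2f(V)\rangle$. Since $Y_i$ is centered and independent of $V^{(i)}$, we have $\E g_i'(0)=0$, and the expectation of each term on the right factorizes. Now use $\E h_k(V^{(i)})\le e^3\E h_k(V)$ and sum over $i$:
\[
\Big|\sum_i\E[Y_i\cdot\nabla f(V)]-\sin\theta\,\E\Big\langle\sum_iY_iY_i^\top,\nabla^2f(V)\Big\rangle\Big|\le C\kappa\,\E h(V).
\]
We have $|\sum_iY_iY_i^\top-\Gamma|_\infty\le Q+\Delta$. Hence \eqref{eq:deriv} and Lemma~\ref{lem:logistic}(i) yield
\[
\Big|\frac{d}{d\theta}\E f(V)\Big|\le C\cos\theta\;\E[(\kappa+\Delta+Q)\,h(V)].
\]
For $\theta<\pi/2$, Lemma~\ref{lem:logistic}(iii), applied to $G\cos\theta$, gives
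\[
\cos\theta\;\E[h(V)\mid Y_1,\dots,Y_n]\le\sqrt{2\lambda}/\sigma .
\]
Also, $Q$ is a function of $Y_1,\dots,Y_n$, and $\E Q\le2\lambda+\kappa$ by \eqref{eq:Q} and Jensen's inequality. Integrating over $\theta$, we obtain
\begin{equation}\label{eq:smooth}
\sup_t|H_W(t)-H_G(t)|\le\frac{C\sqrt\lambda}{\sigma}(\lambda+\kappa+\Delta).
\end{equation}

\medskip\noindent\underline{Step 2: removing the smoothing.}
If $\max_kx_k\le t$, then $f(x-(t+2\lambda)\one)\ge1-de^{-2\lambda}\ge1-e^{-\lambda}$. If $\max_kx_k>t$, then $f(x-(t-2\lambda)\one)\le e^{-2\lambda}$. Thus, for both $S=W$ and $S=G$,
\[
H_S(t-2\lambda)-e^{-\lambda}\le\Prob\Big(\max_kS_k\le t\Big)\le H_S(t+2\lambda)+e^{-\lambda}.
\]
By Lemma~\ref{lem:logistic}(iii), $H_G'(t)=\E h(G-t\one)$ lies in $[0,\sqrt{2\lambda}/\sigma]$. Therefore
\[
\rho\Big(\max_kW_k,\max_kG_k\Big)\le\sup_t|H_W(t)-H_G(t)|+\frac{4\lambda\sqrt{2\lambda}}{\sigma}+2e^{-\lambda},
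\]
and \eqref{eq:smooth} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\varepsilon=\varpi_{1,n}$ in Part (i) and $\varepsilon=\varpi_{1,n}+4\bar b\,\varpi_{2,n}$ in Part (ii). We must show that $\rho^*(T_n,T_n^*)\le C\varepsilon$ with probability at least $1-\gamma$. Since $\rho^*\le1$, we may assume $\varepsilon\le c$ for a small constant $c=c(\ub,\bar b,K)\le1$. The constants $C$ in Steps 1 and 2 depend only on $\ub,\bar b,K$, and not on $c$. Define
\[
\beta=\frac{L^{3/2}}{\varepsilon},\qquad M=\frac{\sqrt{\us}}{2\beta}.
\]
From $\varpi_{1,n}\le\varepsilon\le c$ we get
\begin{equation}\label{eq:scales}
\beta^3\le L\sqrt{\us},\qquad L\le c^2\beta^2,\qquad M\ge \frac{L}{2c^2},\qquad \varepsilon\ge\frac1n .
\end{equation}

\medskip\noindent\underline{Step 1: truncation.}
Let $\calE_0=\{\max_{i,j}|\xi_{ij}|\le M\}$. In both parts of the theorem,
\begin{equation}\label{eq:trunc}
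\Prob(\calE_0^c)\le\gamma\varepsilon/2 .
\end{equation}
Indeed, under (C) and for small $c$,
\[
\Prob(\calE_0^c)\le2np\,e^{-M/\bar b}\le2(np)^{-K-2}\le\gamma/(2n).
\]
Under (D), the inequality $\varpi_{2,n}\le1$ forces $q>2$, because $\us\le n$. Since $n(L^3/\us)^{q/2}=\gamma\varpi_{2,n}^{3q/2}$, Markov's inequality gives
\[
\Prob(\calE_0^c)\le n\Big(\frac{\bar b}{M}\Big)^q=\gamma\,\varpi_{2,n}^{3q/2}\Big(\frac{2\bar b}{\varepsilon}\Big)^q\le2^{-q}\gamma\,\varpi_{2,n}^{q/2}\le\gamma\varepsilon/2 .
\]

Let $\tilde\xi_{ij}$ be $\xi_{ij}1(|\xi_{ij}|\le M)$ minus its mean. The vectors $\tilde\xi_i$ are i.i.d.\ and centered, with $|\tilde\xi_{ij}|\le2M$, $\E|\tilde\xi_{ij}|^3\le8\bar b$ and $\Var(\tilde\xi_{ij})\le\bar b$. Since $\E[\xi_{ij}^21(|\xi_{ij}|>M)]\le\bar b/M$, the standard deviation of $\tilde\xi_{ij}$ is at least $\sqrt{\ub}-\sqrt{\bar b/M}$. This is at least $\sqrt{\ub}/2$ for small $c$.

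Let $\tilde T_n$ and $\tilde T_n^*$ be the statistics computed from $\tilde\xi_1,\dots,\tilde\xi_n$. On $\calE_0$, the vector $X_i-\tilde\xi_i$ does not depend on $i$. By \eqref{eq:boot} and \eqref{eq:weights}, it follows that $T_n=\tilde T_n$ and $T_n^*=\tilde T_n^*$ on $\calE_0$. With \eqref{eq:trunc}, this gives
\begin{equation}\label{eq:reduce}
\rho^*(T_n,T_n^*)\le\varepsilon+\rho^*(\tilde T_n,\tilde T_n^*)\qquad\text{on }\calE_0 .
\end{equation}

\medskip\noindent\underline{Step 2: the bootstrap covariance.}
Index the coordinates by $k=(s,j,\pm)$, with $\us\le s\le n-\us$ and $1\le j\le p$. There are $d\le2np$ of them. Put
\[
Y_{ik}=\pm\beta\,a_{is}\tilde\xi_{ij},\qquad W=\sum_iY_i,
\]
so that $\beta\tilde T_n=\max_kW_k$. By \eqref{eq:weights} and \eqref{eq:scales},
\begin{equation}\label{eq:Y}
|Y_{ik}|\le1,\qquad \ub\beta^2/4\le\Var(W_k)\le\bar b\beta^2,\qquad \kappa\le8\bar b\beta^3/\sqrt{\us}\le8\bar bL .
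\end{equation}

Each $k$ determines two blocks, $\{i\le s\}$ and $\{i>s\}$. Let $\bar Y_{ik}$ be the average of the $Y_{i'k}$ over the block containing $i$. Then $\beta\tilde T_n^*=\max_k\sum_ie_i(Y_{ik}-\bar Y_{ik})$. Given the data, this is the maximum of a centered Gaussian vector with covariance
\[
\Gamma^*_{kl}=\sum_i(Y_{ik}-\bar Y_{ik})(Y_{il}-\bar Y_{il}).
\]

Let $B$ be the largest absolute value of the $2d$ block sums $\sum_{i\le s}Y_{ik}$ and $\sum_{i>s}Y_{ik}$. Lemma~\ref{lem:exp}, \eqref{eq:Q} and \eqref{eq:Y} give
\[
\E e^B\le4de^{\bar b\beta^2},\qquad \E e^Q\le2d^2e^{8\bar bL}.
\]
Recall that $\log(1/\gamma)\le KL$ and $L\le\beta^2$. By Markov's inequality and \eqref{eq:trunc}, for a large enough $C$ the event
\[
\calE=\calE_0\cap\{Q\le CL\}\cap\{B\le C\beta^2\}
\]
has probability at least $1-\gamma$. On $\calE$, for every $k$,
\[
\sum_iY_{ik}^2\le\bar b\beta^2+Q\le C\beta^2,\qquad
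\sum_i\bar Y_{ik}^2\le\frac{2B^2}{\us}\le\frac{C\beta^4}{\us}\le\frac{CL^2}{\beta^2}.
\]
The Cauchy--Schwarz inequality then gives $|\Gamma^*_{kl}-\sum_iY_{ik}Y_{il}|\le CL+CL^2/\beta^2\le CL$. Since $Q\le CL$, we conclude that
\begin{equation}\label{eq:cov}
|\Gamma^*-\Cov(W)|_\infty\le CL\qquad\text{on }\calE .
\end{equation}

\medskip\noindent\underline{Step 3: comparison.}
Fix a realization of the data in $\calE$, so that $\Gamma^*$ is a fixed matrix. For small $c$, \eqref{eq:scales}, \eqref{eq:Y} and \eqref{eq:cov} give
\begin{equation}\label{eq:var}
\ub\beta^2/8\le\Gamma^*_{kk}\le2\bar b\beta^2\qquad\text{for every }k.
\end{equation}
Apply Proposition~\ref{prop:comp} to the unconditional law of $W$ and the law $N(0,\Gamma^*)$, with $\lambda=2L\ge\log(2d)$. The Kolmogorov distance is invariant under scaling, so
\[
\rho^*(\tilde T_n,\tilde T_n^*)\le\frac{CL^{3/2}}{\beta}+\frac{2}{(np)^2}\le C\varepsilon .
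\]
Together with \eqref{eq:reduce}, this proves both parts. \qed

\subsection{Proof of Corollary~\ref{cor:test}}

Keep the notation of the last proof. We may again assume $\varepsilon\le c$. The event $\calE$ is determined by the noise alone.

\medskip\noindent\underline{Part (i).}
Let $F$ be the distribution function of $T_n$. On $\calE$, the conditional law of $T_n^*$ has no atoms, by \eqref{eq:var}. Hence $|F(\hat q(\alpha))-\alpha|\le C\varepsilon$ on $\calE$. On this event, $T_n\le\hat q(\alpha)$ implies $F(T_n)\le\alpha+C\varepsilon$, and $T_n>\hat q(\alpha)$ implies $F(T_n-)\ge\alpha-C\varepsilon$. The claim follows because $\Prob\{F(T_n)\le u\}\le u$ and $\Prob\{F(T_n-)\ge u\}\le1-u$ for all $u\in[0,1]$.

\medskip\noindent\underline{Part (ii).}
Let $T_n^\xi$ be the statistic computed from the noise. Taking $s=m$ gives
\[
T_n\ge\sqrt{m(n-m)/n}\,|\delta_n|_\infty-T_n^\xi .
\]
Each coordinate of $Z_n^*(s)$ is the sum of a noise part and a signal part. On $\calE$, their conditional variances are at most $2\bar b$ and $|\delta_n|_\infty^2\le1$ respectively, by \eqref{eq:var} and \eqref{eq:weights}. The Gaussian tail bound and a union bound give $\hat q(1-\alpha)\le C\sqrt{\log(np/\alpha)}$ on $\calE$.

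Apply the same tail bound to the noise part alone, for one realization in $\calE$, and use Step 3 above. This gives $\Prob(T_n^\xi>C\sqrt L)\le1/n+C\varepsilon$. For large $C_1$, the test therefore rejects outside an event of probability at most $\gamma+C\varepsilon$. \qed

\section{Proof of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
For $|u|\le1$ we have $e^u\le1+u+u^2$. Hence $\E e^{\pm U_{i\nu}}\le\exp(\pm\E U_{i\nu}+\E U_{i\nu}^2)$, and by independence $\E\exp\{\pm\sum_i(U_{i\nu}-\E U_{i\nu})\}\le e^v$. Sum over $\nu$ and the two signs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logistic}]
Let $\pi_k(x)=e^{x_k}f(x)$. Then
\[
h_k=f\pi_k,\qquad \sum_k\pi_k=1-f\le1,\qquad \partial_l\pi_k=\pi_k\{1(k=l)-\pi_l\}.
\]

\noindent\underline{Part (i).} This follows from $\partial_k\partial_lf=h_k\{2\pi_l-1(k=l)\}$.

\medskip\noindent\underline{Part (ii).} Replacing $x$ by $x+v$ multiplies each of $e^{x_k}$ and $f(x)$ by at most $e$. This proves the first claim.

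For the second, evaluate $f$, $h_k$ and $A_j=\sum_k\pi_kv_k^j$ at $x+rv$, and differentiate in $r$. We have $f'=-fA_1$ and $A_j'=A_{j+1}-A_1A_j$, so
\[
f'''=-f\,(6A_1^3-6A_1A_2+A_3).
\]
Since $\sum_k\pi_k\le1$, H\"older's inequality gives $|A_j|\le(\sum_k\pi_k|v_k|^3)^{j/3}$ for $j=1,2,3$. Thus $|f'''|\le13\sum_kh_k(x+rv)|v_k|^3$. Now apply the first claim to $rv$.

\medskip\noindent\underline{Part (iii).} Let $\Gamma=\Cov(G)$ and $\sigma_k=\Gamma_{kk}^{1/2}$, and evaluate all functions at $x+G$. Integration by parts and $\Gamma_{kl}\le\sigma_k\sigma_l$ give
\[
\E\Big[\frac{G_k}{\sigma_k}\pi_k\Big]=\E\Big[\sigma_k\pi_k-\pi_k\sum_l\frac{\Gamma_{kl}}{\sigma_k}\pi_l\Big]\ge\E\Big[\sigma_k\pi_k-\pi_k\sum_l\sigma_l\pi_l\Big].
\]
Summing over $k$, we obtain
\[
\sqrt{2\log(2d)}\ge\E\max_k\frac{|G_k|}{\sigma_k}\ge\E\Big[\Big(1-\sum_k\pi_k\Big)\sum_l\sigma_l\pi_l\Big]=\sum_l\sigma_l\,\E h_l\ge\sigma\,\E h .\qedhere
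\]
\end{proof}

\end{document}
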